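\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\XX}{\mathbb X}
\newcommand{\mk}{\mathfrak}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle#1\rangle}
\newcommand{\Rm}{R_{\max}}
\newcommand{\Rg}{R_{\rm gen}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rem}{Remark}[section]
\newtheorem{df}{Definition}[section]

\begin{document}

\begin{center}
{\large\bf THE MAXIMAL RANK ON THE SECANT VARIETY\\
OF A HOMOGENEOUS PROJECTIVE VARIETY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $V$ be an irreducible representation of a semisimple group $G$. The rank of a vector is the least number of highest weight vectors needed to sum to it. Petukhov and Tsanov listed the representations whose rank function is lower semi-continuous. These are the ones in which no limit of vectors of rank two has rank above two. We compute the largest rank of such a limit for every $V$, provided that $G$ has no factor of type $E_7$ or $E_8$. It is an explicit linear function of the highest weight. So is the rank of a general tangent vector to the closed orbit in $\PP(V)$. In types $A$ and $C$ we find the rank of every tangent vector. For $E_7$ and $E_8$ we obtain linear bounds from both sides.
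\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a simply connected semisimple group over an algebraically closed field $\FF$ of characteristic $0$. Let $V(\lambda)$ be the irreducible $G$-module with highest weight $\lambda\ne0$, and let $\XX=\XX(\lambda)$ be the closed orbit in $\PP(V(\lambda))$. Every equivariantly embedded flag variety arises in this way. The {\it rank} $\rk[v]$ of a point is the least number of points of $\XX$ whose span contains it. The {\it secant variety} $\sigma_2(\XX)$ is the closure of the set of points of rank at most two. It contains the union $T\XX$ of the tangent spaces to $\XX$.

\begin{df}
We denote by $\Rm(\lambda)$ the maximal rank of a point of $\sigma_2(\XX)$, and by $\Rg(\lambda)$ the rank of a general point of $T\XX$.
\end{df}

The main theorem of Petukhov and Tsanov \cite[Theorem 1.1]{PT} says that rank is lower semi-continuous exactly when $\Rm(\lambda)\le2$, and it lists the weights for which this happens. For all other weights it gives $\Rm(\lambda)\ge3$. Our aim is to find the number itself.

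The model is Sylvester's theorem on binary forms. The form $x^{m-1}y$ is a limit of sums of two $m$-th powers, and its rank is $m$. So for $SL_2$ both invariants are linear in the highest weight. They do not always agree: for the adjoint representation of $SO_8$ one has $\Rg=2$ and $\Rm=3$.

Our main result is that linearity persists. We number the simple roots $\alpha_i$ and the fundamental weights $\pi_i$ as in Bourbaki. For exceptional groups this differs from the numbering in \cite{PT}. To each vertex of the Dynkin diagram we attach two integers.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|c|c|}\hline
\text{Type}&h_i&d_i\\\hline
A_n&\min(i,n+1-i)&\min(i,n+1-i)\\
C_n&i&i\\
B_n,\ i<n;\quad D_n,\ i<n-1&i+1&2\lceil i/2\rceil\\
B_n,\ i=n&\lceil n/2\rceil&\lceil n/2\rceil\\
D_n,\ i=n-1,n&\lfloor n/2\rfloor&\lfloor n/2\rfloor\\\hline
G_2&2,3&2,2\\
F_4&3,6,4,2&2,6,4,2\\
E_6&2,3,4,6,4,2&2,2,4,6,4,2\\\hline
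E_7&3,5,6,9,7,5,3&2,5,6,8,7,4,3\\
E_8&5,8,10,15,12,9,6,3&4,8,10,14,12,8,6,2\\\hline
\end{array}
\]

\begin{theorem}\label{Tmain}
Suppose that $G$ has no simple factor of type $E_7$ or $E_8$. Then, for every non-zero dominant weight $\lambda=\sum\lambda_i\pi_i$,
\[
\Rm(\lambda)=\sum_i\lambda_ih_i,\qquad \Rg(\lambda)=\sum_i\lambda_id_i.
\]
\end{theorem}

The table of \cite{PT}, in which $E_7$ and $E_8$ do not occur, is thus the set of solutions of the inequality $\sum\lambda_ih_i\le2$. Replacing $2$ by $r$ classifies, for these groups, the representations in which a limit of vectors of rank two always has rank at most $r$.

\begin{rem}
Put $h=\sum h_i\alpha_i^\vee$ and $d=\sum d_i\alpha_i^\vee$. Both elements have uniform descriptions. The element $d$ is the sum of the coroots in Kostant's cascade. It is also the minimal degree of a rational curve through two general points of the flag variety, see \cite{Ba}. The element $h$ is the dominant characteristic of the largest spherical nilpotent orbit, as one sees from the classification in \cite{Pa}. We shall not use this description of $h$.
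\end{rem}

In types $A$ and $C$ we obtain the whole rank function on $\sigma_2(\XX)$. Points outside $T\XX$ have rank two. Each point of $T\XX$ is conjugate to some $[\xi v^\lambda]$, where $\xi\in\mk g$ and $v^\lambda$ is the highest weight vector for a Borel subgroup $B$. For a classical group, let $F_1\subset F_2\subset\dots$ be the $B$-stable flag in the natural module $U$, and let $\xi_k:F_k\to U/F_k$ be the map induced by $\xi$.

\begin{theorem}\label{TAC}
Let $G$ be $SL_{n+1}$ or $Sp_{2n}$, and suppose that $\xi v^\lambda\notin\FF v^\lambda$. Then
\[
\rk[\xi v^\lambda]=\sum_{k=1}^n\lambda_k\rank\xi_k.
\]
For a product of such groups, one sums this expression over the factors.
\end{theorem}

We have not been able to decide whether Theorem \ref{Tmain} holds for $E_7$ and $E_8$. The following weaker statement covers all groups. Here $\rho=\sum\pi_i$.

\begin{theorem}\label{Tall}
For every $G$ and every $\lambda\neq0$,
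\[
\tfrac13\br{\lambda,h}\le\Rg(\lambda)\le\br{\lambda,d},\qquad
\Rg(\lambda)\le\Rm(\lambda)\le\tfrac53\br{\lambda,h}.
\]
If $\lambda$ is a multiple of $\rho$, then $\Rg(\lambda)=\br{\lambda,d}$.
\end{theorem}

Several families were understood before. Ballico and Bernardi found the ranks of tangent vectors to Segre and Segre--Veronese varieties \cite{BB1,BB2}. Galgano and Staffolani treated Grassmannians \cite{GS}. Galgano described the orbits in $T\XX$ for spinor varieties, for the other cominuscule varieties and for symplectic Grassmannians, all in their minimal embeddings \cite{G1,G2}. Staffolani studied flags of a line in a $k$-plane \cite{St}. For adjoint varieties see \cite{KY,BD}. Our lower bounds are variants of the classical substitution method for tensor rank. Our upper bounds start from the decomposition of a coadjoint vector into elementary orbits, which is due to Andr\'e \cite{An} in type $A$; see \cite{AN,IS} for other types. Outside types $A$ and $C$ that decomposition can be too expensive, and it has to be modified.

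Section \ref{Sprel} fixes the notation and Section \ref{Splan} gives the plan of the proof. Section \ref{Snonf} reduces the lower bounds to fundamental weights. Section \ref{Sdec} contains the general upper bound. Classical groups are treated in Section \ref{Scl} and exceptional groups in Section \ref{Sex}.

\section{Preliminaries}\label{Sprel}

\subsection{Roots and representations}

We write $\mk b=\mk h\oplus\mk n$ for the Lie algebra of $B$, $e_\alpha$ for a root vector, and $\theta$ for the highest root of a simple group. The affine cone over $\XX(\lambda)$, including $0$, is $X(\lambda)$. The span of a set $S$ is $\br S$. For elements of the coroot lattice, $\mu\le\mu'$ means that $\br{\pi_i,\mu}\le\br{\pi_i,\mu'}$ for all $i$.

The {\it cascade} $\mathcal K$ is obtained by taking the highest root of each simple factor, passing to the roots orthogonal to these, and repeating. Summing its coroots gives the element $d$ of the table. Put $\xi_K=\sum_{\beta\in\mathcal K}e_{-\beta}$. We use two theorems of Kostant.
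\begin{itemize}
\item The roots of $\mathcal K$ are strongly orthogonal, and the $B$-orbit of $\xi_K+\mk b$ is open in $\mk g/\mk b\cong\mk n^*$ \cite{Ko}.
\item $X(\lambda)=\{x:Q(x,x)=0\}$, where $Q$ is the projection of $S^2V(\lambda)$ onto $S^2V(\lambda)/V(2\lambda)$ \cite[Section 16.2]{La}.
\end{itemize}

\subsection{Ranks of tangent vectors}

For $\xi\in\mk g$, let $\rk_\lambda(\xi)$ be the least $r\ge0$ such that
\[
\xi v^\lambda\in\br{v^\lambda,x_1,\dots,x_r}\quad\text{for some }x_1,\dots,x_r\in X(\lambda).
\]
This is a subadditive $B$-invariant function on $\mk g/\mk b$.

\begin{lemma}
If $\xi v^\lambda\notin\FF v^\lambda$, then the vectors $\xi v^\lambda+cv^\lambda$, $c\in\FF$, are all conjugate. Hence $\rk[\xi v^\lambda]=\rk_\lambda(\xi)$.
\end{lemma}
\begin{proof}
Among the positive roots $\beta$ such that $\br{\lambda,\beta^\vee}>0$ and $e_{-\beta}$ occurs in $\xi$, take one of maximal height. Then $e_\beta\xi v^\lambda$ is a non-zero multiple of $v^\lambda$. Now apply $\exp(te_\beta)$.
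\end{proof}

Since $\XX$ is smooth, a point of $\sigma_2(\XX)\setminus T\XX$ has rank two \cite[Section 8.1]{La}. If $\XX$ is not the whole projective space, then a general point of $T\XX$ has rank at least two. Therefore
\begin{equation}\label{ER}
\Rm(\lambda)=\max_\xi\rk_\lambda(\xi),\qquad\Rg(\lambda)=\rk_\lambda(\xi_K).
\end{equation}

\begin{df}
For a positive root $\beta$ put $O_\beta=\Ad(B)e_{-\beta}$. We say that $\xi$ has a {\it decomposition of degree} $\mu$ if
\[
\xi\in O_{\beta_1}+\dots+O_{\beta_s}+\mk b,\qquad \mu=\beta_1^\vee+\dots+\beta_s^\vee.
\]
The roots $\beta_j$ need not be distinct.
\end{df}

\section{Plan of proof of Theorem \ref{Tmain}}\label{Splan}

Proposition \ref{Psuper} shows that $\rk_\lambda(\xi)\ge\sum\lambda_i\rk_{\pi_i}(\xi)$. Proposition \ref{Pupper} shows that a decomposition of degree $\mu$ gives $\rk_\lambda(\xi)\le\br{\lambda,\mu}$. By definition, $\xi_K$ has a decomposition of degree $d$. In view of \eqref{ER}, Theorem \ref{Tmain} follows from three statements.
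\begin{itemize}
\item[(U)] Every $\xi\in\mk g$ has a decomposition of degree at most $h$.
\item[(K)] $\rk_{\pi_i}(\xi_K)\ge d_i$ for all $i$.
\item[(M)] There is one element $\xi_M$ such that $\rk_{\pi_i}(\xi_M)\ge h_i$ for all $i$.
\end{itemize}
Each statement passes from the simple factors to their product. We prove them for classical groups in Section \ref{Scl}, and for $G_2$, $F_4$ and $E_6$ in Section \ref{Sex}.

\section{Non-fundamental modules}\label{Snonf}

\begin{prop}\label{Psuper}
For dominant weights $\lambda,\nu$ and any $\xi\in\mk g$,
\[
\rk_{\lambda+\nu}(\xi)\ge\rk_\lambda(\xi)+\rk_\nu(\xi).
\]
\end{prop}
\begin{proof}
As in \cite[Section 4]{PT}, embed $V(\lambda+\nu)$ in $V(\lambda)\otimes V(\nu)$. Put $u=v^\lambda$, $v=v^\nu$ and $r=\rk_{\lambda+\nu}(\xi)$. Then
\[
\xi u\otimes v+u\otimes\xi v+c\,u\otimes v=\sum_{i=1}^rx_i\otimes y_i,
\qquad x_i\in X(\lambda),\ y_i\in X(\nu).
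\]
Contracting the first factor with a functional equal to $1$ on $u$, we get $\xi v\in\br{v,y_1,\dots,y_r}$. Choose $I$ so that $v$ and the $y_i$, $i\in I$, form a basis of this space. Then $|I|\ge\rk_\nu(\xi)$.

Now contract the second factor with a functional equal to $1$ on $v$ and to $0$ on the $y_i$, $i\in I$. We get $\xi u\in\br{u,\ x_i:i\notin I}$, so $r-|I|\ge\rk_\lambda(\xi)$.
\end{proof}

\section{Decompositions into root orbits}\label{Sdec}

\begin{prop}\label{Pupper}
If $\xi$ has a decomposition of degree $\mu$, then $\rk_\lambda(\xi)\le\br{\lambda,\mu}$.
\end{prop}
\begin{proof}
By subadditivity and $B$-invariance we may take $\xi=e_{-\beta}$. Under the subgroup $SL_2$ attached to $\beta$, the vector $v^\lambda$ generates the space of binary forms of degree $m=\br{\lambda,\beta^\vee}$. The $m$-th powers lie in $X(\lambda)$. The claim is clear for $m\le1$. For $m\ge2$ it follows from $\sum_{\zeta^m=1}\zeta^{-1}(x+\zeta y)^m=m^2x^{m-1}y$.
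\end{proof}

Call a set $D$ of positive roots {\it basic} if no difference of two of its elements is a root. Its elements have pairwise non-positive scalar products, so they are linearly independent. The next lemma is a relative form of Andr\'e's elimination procedure.

\begin{lemma}\label{Lbasic}
Let $\mk q\supset\mk b$ be a parabolic subalgebra, and let $D_0$ be a family of positive roots outside its Levi factor. Suppose that $\xi\in\sum_{\beta\in D_0}O_\beta+\mk q$. Then there is a basic set $D'$ of roots of the Levi factor such that
\[
\xi\in\sum_{\beta\in D_0\sqcup D'}O_\beta+\mk b,
\]
and $\beta-\gamma$ is not a root for $\beta\in D_0$, $\gamma\in D'$. In particular, taking $\mk q=\mk g$, every $\xi$ has a decomposition whose roots form a basic set.
\end{lemma}
\begin{proof}
Start with $D'=\emptyset$. Go through the positive roots $\gamma$ of the Levi factor in order of non-increasing height. At each step we remove $e_{-\gamma}$ from the remainder $\xi-\sum\Ad(b_\beta)e_{-\beta}\in\mk q$.

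Suppose that $\beta-\gamma$ is a root for some $\beta$ already in use. This root is positive. Replace $b_\beta$ by $b_\beta\exp(te_{\beta-\gamma})$. The remainder changes by $tce_{-\gamma}$, with $c\ne0$, plus elements of $\mk q$ of higher weights. A suitable $t$ removes $e_{-\gamma}$ and does not disturb the earlier steps.

If there is no such $\beta$ and $e_{-\gamma}$ occurs in the remainder, add $\gamma$ to $D'$ and subtract that term.
\end{proof}

\section{Fundamental representations (classical groups)}\label{Scl}

We begin with lower bounds for Grassmannians and spinor varieties, cf. \cite{GS,G1}. Endomorphisms act on exterior powers as derivations.

\begin{lemma}\label{Lwedge}
Let $v,x_1,\dots,x_r\in\Lambda^kU$ represent $k$-dimensional subspaces $A,A_1,\dots,A_r$ of a vector space $U$. Let $\xi\in\mk{gl}(U)$ and suppose that $\xi v\in\br{v,x_1,\dots,x_r}$. Then $r\ge s:=\dim(A+\xi A)/A$. If $r=s$, then every $A_i$ lies in $A+\xi A$.
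\end{lemma}
\begin{proof}
We use induction on $r$, for all $k$ at once. The case $r=0$ is clear, and a term with $A_i=A$ can be dropped. Take any $i$ and any $u\in A_i\setminus A$. Only $\xi|_A$ matters, so we may assume that $\xi u=0$. Multiplying by $u$ gives
\[
\xi(u\wedge v)\in\br{u\wedge v,\ u\wedge x_j:j\ne i}.
\]
By induction, $r-1\ge\dim(A+\xi A+\FF u)/(A+\FF u)$. The right side is $s-1$ if $u\in A+\xi A$, and $s$ otherwise.
\end{proof}

If $U$ has a nondegenerate symmetric form and $x,y\in U$, we also write $x\wedge y$ for the element $u\mapsto(u,x)y-(u,y)x$ of $\mk{so}(U)$. For $\xi\in\mk{so}(U)$ we put
\[
\omega(u,u')=(\xi u,u'),\qquad q(u)=(\xi u,\xi u).
\]

\begin{lemma}\label{Lspin}
Let $\dim U$ be even, let $v,x_1,\dots,x_r$ be pure spinors, and let $A\subset U$ be the annihilator of $v$. If $\xi v\in\br{v,x_1,\dots,x_r}$, then $\rank\omega|_A\le2r$.
\end{lemma}
\begin{proof}
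The case $r=0$ is clear. We may assume that $[x_r]\ne[v]$. Take an isotropic vector $u\notin A$ annihilating $x_r$, and $a\in A$ with $(a,u)=1$. The element $a\wedge\xi u$ preserves $A$ and sends $u$ to $\xi u$. After subtracting it we may assume that $\xi u=0$.

Clifford multiplication by $u$ sends a pure spinor to a pure spinor or to zero, and $\xi(uv)\in\br{uv,ux_1,\dots,ux_{r-1}}$. The annihilator of $uv\ne0$ contains the hyperplane $A\cap u^\perp$ of $A$. By induction, $\omega$ has rank at most $2r-2$ on this hyperplane.
\end{proof}

\subsection{$G=SL_{n+1}$ and $G=Sp_{2n}$}

\begin{prop}\label{PAC}
If $\xi$ has a decomposition of degree $\mu$ whose roots form a basic set $D$, then $\br{\pi_k,\mu}=\rank\xi_k$ for all $k$.
\end{prop}

Lemma \ref{Lwedge} gives $\rk_{\pi_k}(\xi)\ge\rank\xi_k$. So Theorem \ref{TAC} follows from this proposition and Sections \ref{Snonf} and \ref{Sdec}. Moreover, $\rank\xi_k\le\min(k,\dim U-k)=h_k=d_k$, with equality for the antidiagonal matrix $\xi_K$. This gives (U), (K) and (M).

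\begin{proof}[Proof of Proposition \ref{PAC}]
Take a weight basis $f_1,f_2,\dots$ of $U$ adapted to the flag. Each $e_{-\beta}$ has one or two non-zero entries $f_i\mapsto f_j$, $i<j$. The number of them with $i\le k<j$ is $\br{\pi_k,\beta^\vee}$. Any two weights of $U$ differ by a root. Since $D$ is basic, the entries of all the $e_{-\beta}$, $\beta\in D$, therefore lie in distinct rows and distinct columns.

Conjugation by $B$ turns an entry into an operator $\phi\otimes y$. Here $\phi$ vanishes on $F_{i-1}$ but not on $F_i$, and $y\in F_j\setminus F_{j-1}$. This operator contributes to $\xi_k$ only if $i\le k<j$. The contributing $\phi$ are independent on $F_k$, and the contributing $y$ are independent modulo $F_k$.
\end{proof}

\subsection{$G=Spin_{2n+1}$ and $G=Spin_{2n}$}

A basis $f_1,\dots,f_n$ of $F=F_n$ adapted to the flag will always be completed to a Witt basis. This adds dual isotropic vectors $\phi_1,\dots,\phi_n$ and, in type $B$, a vector $f_0$. Put $\varpi_k=\eps_1+\dots+\eps_k$.

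\begin{prop}\label{PBDlow}
Statements (K) and (M) hold in types $B$ and $D$.
\end{prop}
\begin{prop}\label{PBDup}
Statement (U) holds in types $B$ and $D$.
\end{prop}

The first proposition rests on a case in which Lemma \ref{Lwedge} can be improved.

\begin{lemma}\label{Lq}
Let $K$ be the kernel of $\omega|_{F_k}$. If $q|_K$ has rank one, then $\rk_{\varpi_k}(\xi)\ge\rank\xi_k+1$.
\end{lemma}
\begin{proof}
Put $v=v^{\varpi_k}\in\Lambda^kF_k$. If the claim fails, Lemma \ref{Lwedge} shows that $\xi v$ is a combination of vectors representing isotropic subspaces of $W=F_k+\xi F_k$.

Write $F_k=C\oplus K$ and $s=\dim C$. The space $C+\xi C$ is nondegenerate of dimension $2s$. On $C^\perp\cap W=F_k+\xi K$ the symmetric form has rank one. So it has rank $2s+1$ on $W$. On an isotropic subspace of $W$, the functionals $(w,\cdot)$, $w\in W$, therefore span a space of dimension at most $s$. Hence contraction with any $s+1$ of them kills $\xi v$.

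Choose $u\in K$ with $q(u)\ne0$. The functional $(\xi u,\cdot)$ vanishes on $F_k$. Contracting $\xi v$ with it gives the contraction of $v$ with $\psi=(\xi u,\xi\,\cdot)\in F_k^*$. The functionals $(\xi c,\cdot)$, $c\in C$, span the annihilator of $K$ in $F_k^*$, while $\psi(u)\ne0$. So $s$ further contractions leave a non-zero result, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PBDlow}]
Put $(m,e)=(n,f_0)$ in type $B$, and $(m,e)=(n-1,f_n+\phi_n)$ in type $D$. Then $\pi_k=\varpi_k$ for $k<m$. We take
\[
\xi_K=\sum_{2\le2j\le n}\phi_{2j-1}\wedge(\phi_{2j}+f_{2j}),\qquad
\xi_M=\phi_1\wedge e+\sum_{3\le 2j+1\le m}\phi_{2j}\wedge\phi_{2j+1},
\]
where $\xi_K$ has the extra term $\phi_n\wedge f_0$ in type $B_n$ with $n$ odd.

For both elements the maps $\xi_k$, $k<m$, are injective. For $\xi_K$ and odd $k$ we have $K=\br{f_k}$. For $\xi_M$ we have $K=\br{f_1}$ if $k$ is odd, and $K=\br{f_1,f_k}$ if $k$ is even. In these three cases $q|_K$ has rank one. Lemmas \ref{Lwedge} and \ref{Lq} give the bounds for $k<m$.

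In type $D$, for both elements, $\omega$ has rank $2\lfloor n/2\rfloor$ on each maximal isotropic space containing $F_{n-1}$. Lemma \ref{Lspin} gives the two remaining bounds.

In type $B$, the spin module is a half-spin module of $U\oplus\FF f_0'$, with $A=F\oplus\FF(f_0+f_0')$. Here $\rank\omega|_A\ge\rank\xi_n$. For both elements $\rank\xi_n\ge2\lceil n/2\rceil-1$, so Lemma \ref{Lspin} gives the bound $\lceil n/2\rceil$.
\end{proof}

We turn to the upper bound. If $x,y$ span an isotropic plane, then $x\wedge y$ is conjugate to a long root vector. By the Bruhat decomposition it lies in $\mk b$ or in some $O_\beta$. In the latter case $\beta$ is determined by $\br{\varpi_k,\beta^\vee}=\rank(x\wedge y)_k$.

Given $\xi$, use Gaussian elimination to choose the adapted basis of $F$ as follows. For some disjoint {\it pairs} $(a,b)$, $a<b$, we have $\omega(f_a,f_b)=-\omega(f_b,f_a)=1$, and all other values of $\omega$ on the basis vanish. Call the unpaired indices {\it single}. For a single index $j$ we have $\xi f_j\in F^\perp$.

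\begin{lemma}\label{Lpairs}
Suppose that $q(f_a)=0$ for every pair $(a,b)$. Then $\xi$ has a decomposition with the root $\eps_a+\eps_b$ for each pair, and one root for each single $j$ with $\xi f_j\notin F_j$. That root is $\eps_j-\eps_l$ if $\xi f_j\in F_l\setminus F_{l-1}$ with $l\le n$, and it is $\eps_j$ if $\xi f_j\notin F$.
\end{lemma}
\begin{proof}
For a pair put $x=\xi f_a+sf_a$ and $y=\xi f_b+tf_a$. Then
\[
(x,x)=0,\qquad(x,y)=(\xi f_a,\xi f_b)-s,\qquad(y,y)=q(f_b)-2t.
\]
Choose $s,t$ so that $\br{x,y}$ is isotropic. The element $x\wedge y$ sends $f_a$ to $x$ and $f_b$ to $y$, and it kills the other basis vectors of $F$. So it lies in $O_{\eps_a+\eps_b}$.

For a single $j$ take $\phi_j\wedge y_j$, where $y_j$ is $\xi f_j$ with its component in $F_j$ removed. If non-zero, this element lies in the stated orbit. After all these terms are subtracted from $\xi$, the remainder preserves the flag.
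\end{proof}

\begin{proof}[Proof of Proposition \ref{PBDup}]
Call $\phi\wedge(f_1+\dots+f_m)$, with $\phi\in\br{\phi_1,\dots,\phi_n}$, a {\it correction of length $m$}. It is a rank one element of $\mk{gl}(F)$. Modulo $\mk b$ it is zero or lies in $O_{\eps_l-\eps_m}$ for some $l<m$. Subtracting it from $\xi$ does not change $\omega|_F$. It changes $q(f_a)$ by $-2(f_a,\phi)$ for each pair with $b\le m$. So one correction makes all these values zero.

{\it Type $D$.} Let $p$ be the number of pairs. Use a correction of length $n-1$ if $n$ is the only single index, and of length $n$ otherwise. Choose $\phi$ so that afterwards $q(f_a)=0$ for all pairs, and $\xi f_j\in F_{n-1}$ for all single $j<n$. Now apply Lemma \ref{Lpairs}.

The total degree $\mu$ satisfies $\br{\varpi_k,\mu}\le k+1$ and $\br{\pi_n,\mu}=p$. Only the pairs not containing $n$, and a correction of length $n$, contribute to $\br{\pi_{n-1},\mu}$. So this number is at most $p$, unless $n$ and another index are single. In that case it is at most $p+1\le n/2$. Thus $\mu\le h$.

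{\it Type $B$.} It suffices to obtain $\br{\varpi_k,\mu}\le k+1$ for all $k\le n$, because $\varpi_n=2\pi_n$. If $\xi f_j\in F$ for all single $j$, use a correction of length $n$ and Lemma \ref{Lpairs}.

Otherwise let $i$ be the first single index with $\xi f_i\notin F$, so that $q(f_i)\ne0$. Adding multiples of $f_i$ to later basis vectors does not change the matrix of $\omega$. In this way we arrange that $\xi f_j\in F$ for all single $j\ne i$, and that $q(f_a)=0$ for all pairs with $a>i$. If now $q(f_a)=0$ for all pairs, then Lemma \ref{Lpairs} gives $\mu\le\varpi_n+\eps_i$, as required. If not, take the pair $(a,b)$ with $q(f_a)\ne0$ for which $b$ is largest. Note that $a<i$.

Suppose that $b<i$. Use a correction of length $b$ which changes $\xi$ only on the first vectors of the pairs to be corrected. Lemma \ref{Lpairs} gives $\mu\le\varpi_n+(\eps_1-\eps_b)+\eps_i$, which suffices.

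Suppose that $b>i$. Choose $t\ne0$ such that $g=f_a+tf_i$ has $q(g)=0$, and replace $f_i$ by $g$ in the basis. Take $\psi\in U$ with $(\psi,g)=1$ and $(\psi,f_j)=0$ for the other basis vectors of $F$. By adding a multiple of $f_b$ we make $\psi$ orthogonal to $\xi g$. By then adding a multiple of $g$ we make it isotropic. The element $\psi\wedge\xi g$ sends $g$ to $\xi g$ and $f_b$ to $-\psi$, and it kills the other basis vectors of $F$. So it lies in $O_{\eps_i+\eps_b}$.

After subtracting it we have $\xi g=0$, with the same pairs and the same values of $q$ on their first vectors. Apply a correction of length $b$ as before, and then Lemma \ref{Lpairs}. The index $i$ contributes nothing further, and
\[
\mu\le(\eps_i+\eps_b)+(\eps_1-\eps_b)+(\varpi_n-\eps_i)=\varpi_n+\eps_1.\qedhere
\]
\end{proof}

\section{Fundamental representations (exceptional groups)}\label{Sex}

For adjoint modules we use the following known fact, cf. \cite{KY}.

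\begin{lemma}\label{Lad}
Let $\mk g$ be simple. If $w\in\mk g$ satisfies $(\ad w)^3\ne0=(\ad w)^4$, then $\rk[w]\ge3$.
\end{lemma}
\begin{proof}
For a nilpotent element $w$, the largest $m$ with $(\ad w)^m\neq0$ is the largest eigenvalue of its characteristic on $\mk g$. This eigenvalue is $2$ for a long root vector. By the Bruhat decomposition, a point of rank two is conjugate to $[e_\beta+e_\gamma]$ for distinct long roots $\beta,\gamma$ \cite[Lemma 4.1]{PT}. Consider the angle between them.

For the angle $\pi/3$, the sum is conjugate to a long root vector. For $\pi/2$, its characteristic is $\beta^\vee+\gamma^\vee$, whose eigenvalues are at most $2\sqrt2<3$. For $2\pi/3$, it is a regular nilpotent element of some $\mk{sl}_3$, so $(\ad w)^4\ne0$. For $\pi$, it is semisimple.
\end{proof}

\subsection{$G=G_2$}

\begin{prop}
Statements (U), (K) and (M) hold for $G_2$.
\end{prop}
\begin{proof}
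Statement (K) holds because neither $\XX(\pi_i)$ is a projective space. Put $\beta_j=j\alpha_1+\alpha_2$ and $\xi_M=e_{-\beta_2}$. Then $\xi_Mv^{\pi_1}$ is a non-zero vector of weight zero, so its rank is at least two. The vector $\xi_Mv^{\pi_2}$ is a short root vector, to which Lemma \ref{Lad} applies. This proves (M).

In the basis of simple coroots, the coroots of $\alpha_1,\beta_0,\beta_1,\beta_2,\beta_3,\theta$ are
\[
(1,0),\ (0,1),\ (1,3),\ (2,3),\ (1,1),\ (1,2).
\]
Hence the only basic sets whose degree is not at most $h=(2,3)$ are $\{\beta_0,\beta_2\}$ and $\{\beta_1,\beta_3\}$. Suppose that Lemma \ref{Lbasic} produces one of them for $\xi$.

Identify the span of the $e_{-\beta_j}$ with the polynomials in $x$ of degree at most three, so that $\exp(te_{\alpha_1})$ acts by translation. Let $\mk q=\mk b+\FF e_{-\alpha_1}$. Modulo $\mk q$, the element $\xi$ is a polynomial of degree two or three. After a translation it has the form $c\big((x+t)^3\pm(x-t)^3\big)+c'$. Apply Lemma \ref{Lbasic} with $D_0=(\beta_3,\beta_3,\beta_0)$, omitting $\beta_0$ if $c'=0$. Since $\beta_3-\alpha_1$ is a root, $D'$ is empty. The degree is at most $(2,3)$.
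\end{proof}

\subsection{Lower bounds for $E_6$ and $F_4$}

Let $\mk g=\mk e_6$, with roots of square length $2$ identified with coroots. Grade $\mk g$ by the coefficient of $\alpha_2$. Then $[\mk g_0,\mk g_0]=\mk{sl}(E)$ and $\mk g_{-1}=\Lambda^3E$. Here $E$ has a basis $u_1,\dots,u_6$ of weights $-\eps_1,\dots,-\eps_6$, and $\alpha_1,\alpha_3,\dots,\alpha_6$ are the roots $\eps_i-\eps_{i+1}$ in order. The algebra $\mk n_0=\mk n\cap\mk g_0$ consists of the operators which strictly raise indices. For a triple $I$, the basis vector $u_I\in\Lambda^3E$ has weight $-\beta_I$, where
\[
\beta_I=\tfrac12\theta+\sum_{i\in I}\eps_i,\qquad(\beta_I,\beta_J)=|I\cap J|-1.
\]
We have $h=\theta+\beta_{123}$ and $d=2\beta_{123}$.

We regard $\mk f_4$ as the fixed subalgebra of the diagram automorphism $\tau$. Its long roots correspond to the $\tau$-fixed roots of $E_6$. Its short roots correspond to the orthogonal pairs $\{\beta,\tau\beta\}$, with coroot $\beta+\tau\beta$. Its fundamental weights are restrictions of those of $E_6$, and the two algebras have the same $h$, $d$ and $\xi_K$. The fixed part of $\mk{sl}(E)$ is $\mk{sp}(E)$, for a form pairing $u_i$ with $u_{7-i}$. The fixed part of $\Lambda^3E$ is the primitive part. On triples, $\tau I$ is the complement of $7-I$.

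\begin{prop}\label{PE6low}
Statements (K) and (M) hold for $E_6$ and $F_4$, with
\begin{align*}
\xi_K&=e_{-\theta}+e_{\eps_6-\eps_1}+e_{\eps_5-\eps_2}+e_{\eps_4-\eps_3},\\
\xi_M&=u_{123}+u_{124}+u_{135}+u_{236}.
\end{align*}
\end{prop}

We deduce this from two lemmas about the $E_6$-module $U=V(\pi_1)$ and the cone $Y=X(\pi_1)$. Let $A\subset U$ be the sum of the weight spaces for $\pi_1$, $\pi_1-\alpha_1$ and $\pi_1-\alpha_1-\alpha_3$. The first factor of $SL\br{u_1,u_2,u_3}\times SL\br{u_4,u_5,u_6}$ acts transitively on $A\setminus0$, so $A\subset Y$. In both lemmas $\xi$ is $\xi_K$ or $\xi_M$.

\begin{lemma}\label{Lz}
a) There is $z\in\mk g$ such that $zA=0$, $z\mk ga\subset\FF a$ for all $a\in A$, and $z\xi$ is a non-zero scalar on $A$.

b) If $a\in A\setminus0$, then $\xi a\notin A+Y$.
\end{lemma}

\begin{lemma}\label{Ltwo}
Let $v\in\Lambda^kU$ represent a subspace $C\subset A$, and let $x_1,\dots,x_r\in\Lambda^kU$ represent subspaces $A_i\subset Y$. If $\xi v\in\Lambda^kA+\br{x_1,\dots,x_r}$, then $r\ge2k$.
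\end{lemma}

\begin{proof}[Proof of Lemma \ref{Lz}]
In this proof we grade $\mk g$ and $U$ by the coefficient of $\alpha_4$, with $A$ in degree $0$. The top degree of $\mk g$ is $3$, with roots $\theta$ and $\beta_{123}$. The group $SL_3\times SL_3$ centralizes the parts of degree $\pm3$.

a) Take $z=e_\theta$ for $\xi_K$, and $z=e_{\beta_{123}}$ for $\xi_M$. For $\eta\in\mk g$ we have $z\eta a=[z,\eta]a$, and only the part of $\eta$ of degree $-3$ contributes. Its bracket with $z$ commutes with $SL_3$, so it acts on $A$ as a scalar. For $\eta=\xi$ this scalar is non-zero, since $(\pi_1,\theta)=(\pi_1,\beta_{123})=1$.

b) Apart from its term of degree $-3$, the element $\xi$ is a nondegenerate tensor in a product of three-dimensional modules of the two factors $SL_3$. Its stabilizer therefore maps onto the first factor, and we may assume that $a=v^{\pi_1}$.

Suppose that $y=a'+\xi a\in Y$ with $a'\in A$. All weight vectors of $U$ lie in $Y$. So the part of $Q(y,y)$ of degree $-4$ is $2Q(y',y'')$, where
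\[
(y',y'')=(e_{-\theta}a,\ e_{\eps_6-\eps_1}a)\ \text{ for }\xi_K,\qquad
(y',y'')=(u_{124}a,\ u_{135}a)\ \text{ for }\xi_M.
\]
This part vanishes, so $\br{y',y''}\subset Y$ and $y''\in T_{y'}Y=\mk gy'$. But the weights of these non-zero vectors differ by the difference of two orthogonal roots, which is not a root.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Ltwo}]
We use induction on $k$, starting from the trivial case $k=0$. Let $k\ge1$. By Lemma \ref{Lz}a), $z\xi v\ne0$ and $z\Lambda^kA=0$. So we may assume that $zx_1\ne0$. If $A_1$ contained a non-zero $a\in A$, we would have $A_1\subset T_aY=\mk ga$. Then $zA_1\subset\FF a$ and $za=0$, which gives $zx_1=0$. Hence $A_1\cap A=0$.

Suppose that $C\subset A_1+A_l$ for every $l\ne1$. Comparing dimensions gives $A_l\subset C\oplus A_1$. Then $\xi v\in\Lambda^k(A+A_1)$, so $\xi C\subset A+A_1$. This contradicts Lemma \ref{Lz}b).

So there are an index $l\ne1$ and a functional $\phi$ which vanishes on $A_1+A_l$ but not on $C$. Contraction $\iota_\phi$ kills $x_1$ and $x_l$. It sends each other $x_i$ to zero or to a vector representing a hyperplane of $A_i$. Finally, $\iota_\phi(\xi v)\equiv\xi(\iota_\phi v)$ modulo $\Lambda^{k-1}A$. By induction, $r-2\ge2(k-1)$.
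\end{proof}

\begin{proof}[Proof of Proposition \ref{PE6low}]
For $k=1,2,3$, the $B$-stable line in $\Lambda^kA$ generates $V(\pi_1)$, $V(\pi_3)$, $V(\pi_4)$ respectively. Its conjugates represent subspaces of $Y$. So Lemma \ref{Ltwo} gives the bounds $2,4,6$. Both elements $\xi$ are fixed by $\tau$, which gives the bounds for $\pi_6$ and $\pi_5$.

For the adjoint module, $\rk_{\pi_2}(\xi_K)\ge2$ by \eqref{ER}. The element $\xi_M$ is conjugate to $u_{124}+u_{135}+u_{236}$ under $SL(E)$, which fixes $e_\theta$. So $[\xi_M,e_\theta]$ is conjugate to a sum of root vectors for the orthogonal roots $\beta_{356},\beta_{246},\beta_{145}$. The eigenvalues of its characteristic are at most $\sqrt{12}<4$, and the value $3$ is taken on $\beta_{456}$. Lemma \ref{Lad} gives $\rk_{\pi_2}(\xi_M)\ge3$.

Both elements lie in $\mk f_4$. The $F_4$-orbit of $v^{\pi_i}$ is contained in its $E_6$-orbit, so the same lower bounds hold for $F_4$.
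\end{proof}

\subsection{The upper bound for $E_6$ and $F_4$}

\begin{prop}\label{PE6up}
Statement (U) holds for $E_6$ and $F_4$.
\end{prop}

We treat the two groups together. Every root of $E_6$ restricts to a root of $F_4$. Hence the preimage of a basic set of $F_4$ is a $\tau$-stable basic set of $E_6$, with the same degree.

\begin{lemma}\label{Lquad}
The degree $\mu$ of a basic set $D$ of $E_6$ is at most $h$, unless $D$ consists of four orthogonal roots $\beta_I$ and $\mu=2\theta$.
\end{lemma}
\begin{proof}
The set $D$ is a system of simple roots of a subsystem. The sum over each connected component is a root. If there are at most three components, then $|\mu|^2\le6$. The numbers $|\pi_i|^2$ are $\frac43,2,\frac{10}3,6,\frac{10}3,\frac43$. So the Cauchy--Schwarz inequality and integrality give $\mu\le h$.

The roots orthogonal to one, two, three and four mutually orthogonal roots of $E_6$ form systems $A_5$, $A_3$, $A_1$ and $\emptyset$. So in the remaining case $D$ has four components, each a single root, and it is conjugate to the cascade under the Weyl group. Thus $\mu=2\gamma$ for a root $\gamma$. If $\gamma\ne\theta$, then $\mu\le2\beta_{123}\le h$. If $\gamma=\theta$, then $(\beta,\theta)=1$ for all $\beta\in D$.
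\end{proof}

By Lemma \ref{Lbasic}, we may now assume that $\xi$ has a decomposition given by such a quadruple $D$. Modulo $\mk b$, write $\xi=\sigma+\eta$ with $\sigma\in\Lambda^3E$ and $\eta\in\mk{sl}(E)$. For $F_4$ both terms are fixed by $\tau$.

Any two of the four triples share exactly one index, and each index lies in two triples. So the indices fall into three pairs $a_j<b_j$, and each triple contains one index from each pair. Put $x_j=u_{a_j}$, $y_j=u_{b_j}$ and $P_j=\br{x_j,y_j}$. We write elements of $P_1\wedge P_2\wedge P_3$ as polynomials in $x_1,x_2,x_3$ by omitting the factors $y_j$. The maps $x_j\mapsto x_j+t_jy_j$ lie in $B$, and we call them translations.

For $F_4$ there are two possibilities. If $\tau$ fixes each pair, then the pairs are $(1,6),(2,5),(3,4)$. In that case all polynomials and all translations are fixed by $\tau$. Otherwise we number the pairs so that $\tau$ swaps the first two. We scale the bases so that the symplectic form takes equal values on $(x_1,y_2)$ and $(x_2,y_1)$. Then the fixed polynomials are those symmetric in $x_1,x_2$, and the fixed translations are those with $t_1=t_2$.

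\begin{lemma}\label{Lnf}
After conjugating $\xi$ by $B$ and rescaling the bases, $\sigma$ has one of the forms
\[
\text{(I)}\ \ x_1x_2x_3+x_1+x_2+x_3+c,\qquad
\text{(II)}\ \ x_1x_2+x_1x_3+x_2x_3+c.
\]
For $F_4$, this can be done within $F_4$ and with the conventions above.
\end{lemma}
\begin{proof}
We have $\sigma=\sum_{I\in D}c_Ig_Iu_I$ with $c_I\ne0$ and $g_I\in\exp\mk n_0$. If $p<q$ is not a pair, then exactly one $I\in D$ contains $p$ and not $q$. So $e_{\eps_p-\eps_q}$ kills the other three vectors $u_I$. Consequently, a family $(Z_I)_{I\in D}$ of elements of $\mk n_0$ of a given height can be written as $Z_I=Z+Z_I'+Z_I''$. Here all terms have that height, $Z_I'$ is an infinitesimal translation, and $Z_I''u_I=0$.

Induction along the lower central series now gives $g_I=gg_I'g_I''$, where $g\in\exp\mk n_0$, the $g_I'$ are translations, and $g_I''u_I=u_I$. For $F_4$, the family $(g_I)$ is fixed by $\tau$, acting on both the elements and the indices. Averaging over $\tau$ at each step gives $g\in Sp(E)$.

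So we may assume that $\sigma=\sum c_Ig_I'u_I$. The monomials $u_I$ are either $x_1x_2x_3,x_1,x_2,x_3$ or $x_1x_2,x_1x_3,x_2x_3,1$. A unique translation removes the quadratic terms in the first case, and the linear terms in the second. Rescaling gives (I) or (II). If $\sigma$ is symmetric in $x_1,x_2$, then so is the translation, and $y_1,y_2$ can be rescaled by the same factor.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PE6up}]
{\it Form (II).} With $s^2=c$ we have
\[
\sigma=(x_1+s)(x_2+s)+x_1(x_3-s)+x_2(x_3-s).
\]
These terms lie in the orbits $O_\beta$ of three roots of $D$. For $F_4$ with swapped pairs, the sum of the last two terms lies in the orbit of a short root. Apply Lemma \ref{Lbasic} with $\mk q=\mk g_{\ge0}$. We obtain a basic set which contains only three roots $\beta_I$. By Lemma \ref{Lquad} its degree is at most $h$.

{\it Form (I), first step.} For $i\ne j$, let $T_{ji}\in\mk{sl}(E)$ send $x_i,y_i$ to $x_j,y_j$ and kill the other basis vectors. Then $T_{ji}\sigma=0$, and $T_{ji}\in\mk n_0$ exactly when $a_i<a_j$ and $b_i<b_j$. We arrange that, for the Killing form,
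\begin{equation}\label{Eorth}
\eta\text{ is orthogonal to those of }T_{12},T_{21}\text{ which lie in }\mk n_0.
\end{equation}
For $F_4$ with swapped pairs, $T_{12}$ and $T_{21}$ are self-adjoint for the symplectic form, so they are orthogonal to $\eta\in\mk{sp}(E)$. If one pair is nested in another, we number these two pairs $1$ and $2$, and the condition is empty. This covers the other case of $F_4$.

In the remaining case we may assume that $T_{21}$, $T_{32}$ and $T_{31}=[T_{32},T_{21}]$ lie in $\mk n_0$. If $(\eta,T_{31})=0$, exchange the numbers $2$ and $3$. Otherwise conjugate $\xi$ by $\exp(sT_{32})$. This fixes $\sigma$, and for a suitable $s$ it makes $(\eta,T_{21})$ zero.

{\it Second step.} For general $t$ write $\sigma=\sigma_1+\sigma_2+\sigma_3$, where
\[
\sigma_1=x_1x_2(x_3-t^{-1}),\qquad\sigma_2=t^{-1}(x_1+t)(x_2+t),\qquad\sigma_3=x_3+c-t.
\]
These terms lie in the orbits $O_{\beta_I}$ for $I=a_1a_2a_3$, $a_1a_2b_3$ and $b_1b_2a_3$. The sum of the three roots is $\theta+\beta_{a_1a_2a_3}$. Modulo $\mk b$, the orbit of $\sigma_i$ contains $\sigma_i+[\mk g_1,\sigma_i]$.

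Let $\Gamma$ be the set of positive roots among $\eps_{b_j}-\eps_{a_3}$ and $\eps_{b_3}-\eps_{a_j}$, $j=1,2$. We claim that
\begin{equation}\label{Eeta}
\eta\in(\mk b\cap\mk g_0)+\sum_{i=1}^3[\mk g_1,\sigma_i]+\sum_{\gamma\in\Gamma}\FF e_{-\gamma}.
\end{equation}
The orthogonal complement of the right side in $\mk g_0$ consists of the $Z\in\mk n_0$ which kill each $\sigma_i$ and are orthogonal to the $e_{-\gamma}$. We must show that $(\eta,Z)=0$ for such $Z$.

Each $\sigma_i$ represents a three-dimensional space which is a sum of one line from each $P_j$. In each $P_j$ the three lines are distinct. Since $Z$ preserves the three spaces, each block $P_j\to P_l$ of $Z$ is zero or an isomorphism matching the three lines. The diagonal blocks are nilpotent, hence zero.

Let $j\in\{1,2\}$. A non-zero block $P_j\to P_3$ would send $y_j$ to a non-zero multiple of $x_3+(c-t)y_3$. Then $\gamma=\eps_{b_j}-\eps_{a_3}$ would be positive and $(Z,e_{-\gamma})\ne0$, which is excluded. A non-zero block $P_3\to P_j$ would send $y_3$ to a non-zero multiple of $x_j+ty_j$, which is excluded in the same way. So $Z$ is a multiple of $T_{12}$ or $T_{21}$, and \eqref{Eorth} proves the claim.

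{\it Third step.} The set $\Gamma$ has at most two elements. If it has two with a common index, they differ by a root, and any non-zero combination of the two vectors $e_{-\gamma}$ lies in a single $O_\gamma$. So \eqref{Eeta} gives a decomposition of $\xi$ whose additional roots have the form $\eps_b-\eps_a$ and have disjoint indices. Its degree is $\theta+\beta_J$ for some triple $J$, and this is at most $\theta+\beta_{123}=h$.

For $F_4$, each $\sigma_i$ is obtained from a long root vector of $\mk f_4$ by a translation in $F_4$. The set $\Gamma$ is empty or is a $\tau$-orbit of two roots with disjoint indices. Averaging \eqref{Eeta} over $\tau$ gives a decomposition in $\mk f_4$, again of degree $\theta+\beta_J$.
\end{proof}

This completes the proof of Theorem \ref{Tmain}.

\subsection{$G=E_7$ and $G=E_8$}

\begin{proof}[Proof of Theorem \ref{Tall}]
Proposition \ref{Pupper} gives $\Rg(\lambda)\le\br{\lambda,d}$. For the other claims we argue factor by factor, as in Section \ref{Splan}. Only $E_7$ and $E_8$ remain to be considered. Let $\ell$ be the rank.

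The degree $\mu$ of a basic set satisfies $|\mu|^2\le2\ell$. By the Cauchy--Schwarz inequality, its coordinates are bounded by $(5,7,9,12,10,7,4)$ for $E_7$ and by $(8,11,14,21,17,13,9,5)$ for $E_8$. Hence $\mu\le\frac53h$.

Let $L$ be a standard Levi subgroup. By \cite[Lemma 5.3]{PT}, the $L$-equivariant projection of $V(\lambda)$ onto $\br{Lv^\lambda}$ maps $X(\lambda)$ into the cone of highest weight vectors for $L$. It sends $\xi v^\lambda$ to $\xi_Lv^\lambda$, where $\xi_L$ is the Levi component of $\xi$. So $\Rg(\pi_i)$ for $G$ is at least its value for $L$. Take $L$ of types $E_6$ and $D_{\ell-1}$. Theorem \ref{Tmain} bounds the numbers $\Rg(\pi_i)$ below by $(2,3,4,6,4,2,2)$ for $E_7$ and by $(2,3,4,6,4,4,2,2)$ for $E_8$. These are at least $h_i/3$, and Proposition \ref{Psuper} gives the bound for all $\lambda$.

It remains to treat $\lambda=\rho$, since its multiples then follow from Proposition \ref{Psuper}. We use the classical realization of $V(\rho)$ in a spin module, see \cite{Ko2}. Equip $U=\mk g\oplus\mk h$ with the Killing form on the first summand and its negative on the second, and let $\mk g$ act trivially on the second. The graph $A$ of the projection $\mk b\to\mk h$ is a $B$-stable maximal isotropic subspace. Its pure spinor has weight $\rho$ and generates $V(\rho)$.

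For $\xi=\xi_K$, the kernel of $\omega|_A$ is $\{x\in\mk b:[\xi_K,x]\in\mk n\}$. It lies in the stabilizer of $\xi_K+\mk b$ in $\mk b$, which has dimension $\ell$ because the orbit is open. Here $|\mathcal K|=\ell$, so this stabilizer is spanned by the $e_\beta$, $\beta\in\mathcal K$. The brackets $[\xi_K,e_\beta]$ form a basis of $\mk h$, so $\omega|_A$ is nondegenerate. Lemma \ref{Lspin} gives $\Rg(\rho)\ge\frac12\dim\mk b$. This is $35$ for $E_7$ and $64$ for $E_8$, and in both cases it equals $\sum d_i$.
\end{proof}

\begin{thebibliography}{BB2}
\bibitem[An]{An} C. Andr\'e, Basic sums of coadjoint orbits of the unitriangular group, J. Algebra 176 (1995).
\bibitem[AN]{AN} C. Andr\'e, A. Neto, Super-characters of finite unipotent groups of types $B_n$, $C_n$ and $D_n$, J. Algebra 305 (2006).
\bibitem[BB1]{BB1} E. Ballico, A. Bernardi, Tensor ranks on tangent developable of Segre varieties, arXiv:1210.7976.
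\bibitem[BB2]{BB2} E. Ballico, A. Bernardi, A uniqueness result on the decompositions of a bi-homogeneous polynomial, arXiv:1507.06083.
\bibitem[Ba]{Ba} C. B\"arligea, Curve neighborhoods and minimal degrees in quantum products, arXiv:1612.04221.
\bibitem[BD]{BD} K. Baur, J. Draisma, Higher secant varieties of the minimal adjoint orbit, J. Algebra 280 (2004).
\bibitem[G1]{G1} V. Galgano, Identifiability and singular locus of secant varieties to spinor varieties, arXiv:2302.05295.
\bibitem[G2]{G2} V. Galgano, Secant varieties of generalised Grassmannians, arXiv:2410.08158.
\bibitem[GS]{GS} V. Galgano, R. Staffolani, Identifiability and singular locus of secant varieties to Grassmannians, arXiv:2212.05811.
\bibitem[IS]{IS} M. Ignatev, M. Surkov, Rook placements in $G_2$ and $F_4$ and associated coadjoint orbits, arXiv:2107.03221.
\bibitem[KY]{KY} H. Kaji, O. Yasukura, Secant varieties of adjoint varieties: orbit decomposition, J. Algebra 227 (2000).
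\bibitem[Ko]{Ko} B. Kostant, The cascade of orthogonal roots and the coadjoint structure of the nilradical of a Borel subgroup of a semisimple Lie group, arXiv:1101.5382.
\bibitem[Ko2]{Ko2} B. Kostant, Clifford algebra analogue of the Hopf--Koszul--Samelson theorem, Adv. Math. 125 (1997).
\bibitem[La]{La} J. M. Landsberg, Tensors: Geometry and Applications, AMS, 2012.
\bibitem[Pa]{Pa} D. Panyushev, Complexity and nilpotent orbits, Manuscripta Math. 83 (1994).
\bibitem[PT]{PT} A. V. Petukhov, V. V. Tsanov, Homogeneous projective varieties with semi-continuous rank function, arXiv:1304.3322.
\bibitem[St]{St} R. Staffolani, Schur apolarity, arXiv:2109.12695.
\end{thebibliography}

\end{document}
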